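\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Ww}{\mathbb{W}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\te}{\theta}
\newcommand{\epsi}{\varepsilon}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\matrice}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\de}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
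\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\title[The bulk-edge correspondence by counting states]{The bulk-edge correspondence for honeycomb lattices, by counting states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Drouot's bulk-edge correspondence for continuous magnetic honeycomb lattices. The bulk index follows from Stokes' theorem and first order perturbation theory. The edge index follows from counting the states below the gap with a Fredholm index. The argument needs no asymptotic analysis of the edge operator, no trace-class estimate and no K-theory. It applies to every rational edge.
\end{abstract}

\maketitle

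\section{Introduction}

This note concerns two continuous honeycomb media, with opposite periodic magnetic fields, joined along a line. Drouot \cite{D2} showed that their Chern numbers are $1$ and $-1$, and that a net number of two edge states travel along the junction. We give self-contained proofs of both results.

\subsection{Bulk index}\label{sec:1.1}
Let $\Lambda \subset \R^2$ be the equilateral lattice, $\Lambda^*$ its dual, and $\Tt^2 = \R^2/(2\pi\Lambda^*)$. Let $R$ be the rotation of angle $+2\pi/3$ and $D = -i\nabla$. The two media are described by
\[
\Pp_{\delta,\pm} \de \Pp_0 \pm \delta \Ww, \qquad \Pp_0 \de -\Delta + \Vv, \qquad \Ww \de \Aa \cdot D + D \cdot \Aa, \qquad \text{where:}
\]
\begin{itemize}
\item $\Vv \in C^\infty(\R^2,\R)$ is $\Lambda$-periodic, even and $R$-invariant;
\item $\Aa \in C^\infty(\R^2,\R^2)$ is $\Lambda$-periodic and odd.
\end{itemize}
For $s \in \R$, we write $\lambda_{s,1}(\xi) \leq \lambda_{s,2}(\xi) \leq \dots$ for the eigenvalues of $\Pp_0 + s\Ww$ on
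\[
L^2_\xi \de \big\{ u \in L^2_{\mathrm{loc}}(\R^2) : \ u(x+w) = e^{i\lr{\xi,w}} u(x) \text{ for } w \in \Lambda \big\}.
\]

Throughout, $(\xi_\star,E_\star)$ is a Dirac point of $\Pp_0$, see \cite{FW} and \cite[Definition 1]{D2}. Thus $\xi_\star$ is a vertex of the Brillouin zone, so that $\xi_\star \neq -\xi_\star$ in $\Tt^2$, and $E_\star = \lambda_{0,n}(\xi_\star) = \lambda_{0,n+1}(\xi_\star)$ has multiplicity exactly two. Its eigenspace has an orthonormal basis with
\begin{equation}\label{eq:basis}
\phi_j(Rx) = \omega^j \phi_j(x) \quad (j=1,2), \qquad \phi_2(x) = \overline{\phi_1(-x)}, \qquad \omega \de e^{2i\pi/3}.
\end{equation}
Finally, the two bands form a cone: for some $\nu_F > 0$,
\begin{equation}\label{eq:cone}
\lambda_{0,n+1}(\xi_\star+\eta) - \lambda_{0,n}(\xi_\star+\eta) = 2\nu_F|\eta| + O(|\eta|^2).
\end{equation}
The hypotheses of \cite{D2} are:
\begin{itemize}
\item[(H1)] $\lambda_{0,n}(\xi) = \lambda_{0,n+1}(\xi)$ only at the two points $\pm\xi_\star$ of $\Tt^2$.
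\item[(H2)] $\te_\star \de \lr{\phi_1,\Ww\phi_1} \neq 0$, and the infimum $\delta_\sharp$ of all $\delta > 0$ such that $\lambda_{\delta,n}$ and $\lambda_{\delta,n+1}$ coincide somewhere on $\Tt^2$ is positive.
\end{itemize}
For $\delta \in (0,\delta_\sharp)$, the first $n$ eigenspaces of $\Pp_{\delta,\pm}$ form a vector bundle $\Ee_{\delta,\pm}$ over $\Tt^2$. Its Chern number is the bulk index.

\begin{thm}[\cite{D2}]\label{thm:1}
Under {\rm (H1)} and {\rm (H2)}, $c_1(\Ee_{\delta,\pm}) = \mp\sgn(\te_\star)$ for all $\delta \in (0,\delta_\sharp)$.
\end{thm}

\subsection{Edge index and the bulk-edge correspondence}\label{sec:1.2}
Let $(v,v')$ be a positively oriented basis of $\Lambda$, with dual basis $(k,k')$. The edge is $\R v$. Given $\kappa \in C^\infty(\R,\R)$ equal to $\pm1$ near $\pm\infty$, set
\[
\Pp_\delta \de \Pp_0 + \frac{\delta}{2}\big(\kappa_\delta\Ww + \Ww\kappa_\delta\big), \qquad \kappa_\delta(x) \de \kappa\big(\delta\lr{k',x}\big).
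\]
Let $L^2[\zeta]$ be the space of functions with $u(x+v) = e^{i\zeta}u(x)$ and $|u| \in L^2(\R^2/\Z v)$. We denote by $\Pp_\delta[\zeta]$ and $\Pp_{\delta,\pm}[\zeta]$ the selfadjoint realizations on $L^2[\zeta]$; their domain is the corresponding Sobolev space $H^2[\zeta]$. Fix $\delta \in (0,\delta_\sharp)$ and suppose:
\begin{itemize}
\item[(H3)] There is a continuous $2\pi$-periodic function $E_\flat$ such that for all $\zeta, \tau \in \R$,
\[
\lambda_{\delta,n}(\zeta k+\tau k') < E_\flat(\zeta) < \lambda_{\delta,n+1}(\zeta k+\tau k').
\]
\end{itemize}
The edge index $\NN$ is the spectral flow of $\zeta \in [0,2\pi] \mapsto \Pp_\delta[\zeta] - E_\flat(\zeta)$, with downward crossings of $0$ counted positively; see \eqref{eq:sf}.

\begin{thm}\label{thm:2}
Under {\rm (H1)}, {\rm (H2)} and {\rm (H3)},
\[
\NN = c_1(\Ee_{\delta,+}) - c_1(\Ee_{\delta,-}) = -2\sgn(\te_\star).
\]
\end{thm}

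This is \cite[Theorem 2]{D2} without the restriction $\lr{\xi_\star,v} \notin \pi\Z$, which rules out armchair-type edges.

\begin{rmk}
The product $\kappa_\delta\Ww$ written in \cite{D1,D2} is not symmetric. We read it as its symmetric part, since spectral flow requires selfadjointness. Signs depend on an orientation of the plane. We use the same one for $R$, $(v,v')$ and $\Tt^2$; in the coordinates of \cite{D1,D2}, it is that of the lattice basis $(v_1,v_2)$.
\end{rmk}

The original proof expands the Berry curvature as $\delta \to 0$. It then modifies the edge operator by a pseudodifferential term and compares its resolvent with that of a Dirac operator, building on \cite{D1}. Other perturbative treatments of edge states include \cite{FLW,DW}, where \cite{DW} allows armchair edges, and the boundary integral computation of the spectral flow for photonic crystals in \cite{LLZ}.

The closest general result is \cite{D3}. It identifies the edge conductivity at a fixed energy with the difference of Chern numbers, for all rational edges, through two-scale semiclassical calculus and effective Hamiltonians. Correspondences for other continuous models rest on K-theory \cite{KS,BR,FS} or on orbital magnetism \cite{CMT}. The proof below replaces these theories with Rellich's theorem and the index of a shift.

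\subsection{Sketches of proofs}
For Theorem \ref{thm:1}, we regard the magnetic strength as a third coordinate.
\begin{itemize}
\item The eigenbundle lives on $\Tt^2 \times [-\delta,\delta]$ minus two points. By Stokes' theorem, $c_1(\Ee_{\delta,+}) - c_1(\Ee_{\delta,-})$ is the sum of its Chern numbers on two small spheres.
\item On each sphere the bundle deforms to a Hopf bundle plus a trivial one. No estimate on the curvature is needed.
\end{itemize}
This is the monopole argument of Berry and Simon \cite{Be,Si}. For its use at band crossings, see \cite{Bel,KKW,D4}.

For Theorem \ref{thm:2}, we keep $\delta$ fixed. The spectral flow is the change in the number of states below the gap. This number is infinite, so we renormalize it.
\begin{itemize}
\item To a state below the gap, we associate its coefficients along the Wannier functions of $\Pp_{\delta,+}$ on one side of the edge, and of $\Pp_{\delta,-}$ on the other. This map is Fredholm, and its index serves as the number of states.
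\item After one period in $\zeta$, the edge operator is unchanged, but the Wannier labels have shifted by $c_1(\Ee_{\delta,\pm})$. The index changes by the difference of the shifts.
\end{itemize}
The underlying picture is Thouless's pump \cite{Th}. Fidkowski, Jackson and Klich \cite{FJK} relate edge modes to the flow of Wannier centers by deforming the edge spectrum. Expressing spectral flow through relative indices is a standard idea \cite{ASS,DZ}, and Toeplitz operators appear in proofs for lattice models \cite{Ha,Br,ZW}. Our contribution is to combine these ideas into a direct argument for the differential operator $\Pp_\delta$, which is never deformed or discretized.

\subsection*{Notations and standard facts}
\begin{itemize}
\item Inner products are antilinear in the first variable.
\item $A \equiv B$ means that $A-B$ is compact. The Fredholm index $\ind = \dim\ker - \dim\operatorname{coker}$ is locally constant, additive under composition, and unchanged by compact perturbations.
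\item Let $\Ee$ be a smooth finite-rank subbundle of a trivial Hilbert bundle over a closed oriented surface, with orthogonal projector $\Pi$. Then
\begin{equation}\label{eq:c1}
c_1(\Ee) = \frac{i}{2\pi}\int \Tr(\Pi \, d\Pi \wedge d\Pi), \qquad \Tr(\Pi \, d\Pi \wedge d\Pi) = d\Tr(\psi^* d\psi),
\end{equation}
where $\psi$ is any local orthonormal frame. The integer $c_1(\Ee)$ depends only on the isomorphism class of $\Ee$ \cite[Appendix C]{MS}; in particular it agrees with the Berry curvature integral of \cite{D2}. It is homotopy invariant, additive under direct sums, and changes sign under antilinear isomorphisms. By Stokes' theorem, it vanishes if the surface bounds a compact oriented $3$-manifold to which $\Ee$ extends.
\end{itemize}

\section{Proof of Theorem \ref{thm:1}}

\subsection{Eigenbundles and symmetries}\label{sec:2.1}
Restriction to the cell $\Ll = [0,1)v + [0,1)v'$ identifies each $L^2_\xi$ with $L^2(\Ll)$. Conjugating by $e^{i\lr{\xi,x}}$ turns $\Pp_0+s\Ww$ into a polynomial in $(\xi,s)$, with a fixed domain. Hence its resolvent is smooth in $(\xi,s)$, and so is the projector onto any isolated group of eigenvalues. In particular, the first $n$ eigenspaces form a smooth bundle $\Ee$ over the open subset of $\Tt^2 \times \R$ where $\lambda_{s,n}(\xi) < \lambda_{s,n+1}(\xi)$. Its restriction to $s = \pm\delta$ is $\Ee_{\delta,\pm}$.

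Set $\II u(x) = u(-x)$ and $\JJ u(x) = \overline{u(-x)}$. Both commute with $\Pp_0$. Since $\Aa$ is real and odd, $\II\Ww = \Ww\II$ and $\JJ\Ww = -\Ww\JJ$. As $\JJ$ is an antiunitary involution of each $L^2_\xi$, we get
\begin{equation}\label{eq:sym}
\lambda_{-s,j}(\xi) = \lambda_{s,j}(\xi), \qquad c_1(\Ee_{\delta,-}) = -c_1(\Ee_{\delta,+}).
\end{equation}
As $\II$ maps $L^2_\xi$ to $L^2_{-\xi}$, the pair $(-\xi_\star,E_\star)$ is also a Dirac point. Its basis $(\II\phi_1,\II\phi_2)$ satisfies \eqref{eq:basis} and gives the same $\te_\star$.

We identify $\eta \in \R^2$ with $\eta_1+i\eta_2 \in \C$, so that $R\eta = \omega\eta$. The following computation is known \cite{FW,D1}; we include its proof.

\begin{lem}\label{lem:matrix}
There is $\nu \in \C$ such that for all $\eta \in \R^2$ and $s \in \R$,
\[
\Big[ \big\langle \phi_j, (2\eta\cdot D + s\Ww)\phi_l \big\rangle \Big]_{j,l=1,2} = \matrice{\te_\star s & \nu\eta \\ \overline{\nu\eta} & -\te_\star s}.
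\]
\end{lem}

\begin{proof}
Let $b_{jl}(\eta) = \lr{\phi_j, 2\eta\cdot D\phi_l}$. The substitution $x \mapsto Rx$ and \eqref{eq:basis} give $b_{jl}(\omega\eta) = \omega^{l-j}b_{jl}(\eta)$. Since $b_{jl}$ is a linear combination of $\eta$ and $\overline{\eta}$, this forces $b_{11} = b_{22} = 0$ and $b_{12}(\eta) = \nu\eta$.

Next, $\JJ$ exchanges $\phi_1$ and $\phi_2$, and $\lr{f,\Ww g} = \lr{\JJ\Ww g,\JJ f} = -\lr{\JJ g,\Ww\JJ f}$. Therefore $\lr{\phi_2,\Ww\phi_2} = -\te_\star$ and $\lr{\phi_1,\Ww\phi_2} = -\lr{\phi_1,\Ww\phi_2} = 0$.
\end{proof}

\subsection{Near Dirac momenta}
We orient $\Tt^2 \times \R$ by $d\xi_1 \wedge d\xi_2 \wedge ds$, and give its outward orientation to the ellipsoid
\[
\Ss_r \de \big\{ (\xi_\star+\eta,s) : \ \nu_F^2|\eta|^2 + \te_\star^2s^2 = r^2 \big\}.
\]

\begin{lem}\label{lem:charge}
For small $r > 0$, $c_1(\Ee|_{\Ss_r}) = -\sgn(\te_\star)$.
\end{lem}

\begin{proof}
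1. Write $y = (\eta,s)$. Through multiplication by $e^{i\lr{\eta,x}}$, the operator $\Pp_0+s\Ww$ on $L^2_{\xi_\star+\eta}$ is equivalent to
\[
Q(y) \de \Pp_0 + 2\eta\cdot D + s\Ww + |\eta|^2 + 2s\Aa\cdot\eta \qquad \text{on } L^2_{\xi_\star}.
\]
For small $y$, the eigenvalues of index $n$ and $n+1$ are separated from the others. Projecting $\phi_1,\phi_2$ onto their spectral subspace and orthonormalizing gives a frame $\Phi(y) : \C^2 \to L^2_{\xi_\star}$ of that subspace. It is smooth with values in $H^2$, and $\Phi(0) = (\phi_1,\phi_2)$. Since $(\Pp_0-E_\star)\Phi(0) = 0$, Lemma \ref{lem:matrix} yields
\[
M(y) \de \Phi(y)^*\big(Q(y)-E_\star\big)\Phi(y) = \matrice{\te_\star s & \nu\eta \\ \overline{\nu\eta} & -\te_\star s} + O(|y|^2).
\]
Comparing the eigenvalues at $s=0$ with \eqref{eq:cone} shows that $|\nu| = \nu_F$.

2. The coordinates $z = \nu\eta/r$, $h = \te_\star s/r$ identify $\Ss_r$ with the unit sphere of $\C\times\R$. They preserve the orientation if $\te_\star > 0$ and reverse it otherwise. On $\Ss_r$,
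\begin{equation}\label{eq:hopf}
r^{-1} M = \matrice{h & z \\ \overline{z} & -h} + O(r).
\end{equation}
The leading matrix has eigenvalues $\pm1$. For small $r$, they stay distinct as the remainder is scaled to zero. So the $n$-th eigenline bundle over $\Ss_r$ has the same Chern number as the lower eigenline bundle of the leading matrix. The bundle of the first $n-1$ eigenspaces extends inside $\Ss_r$ and contributes nothing.

3. Away from $h=-1$, a unit lower eigenvector of the leading matrix in \eqref{eq:hopf} is $u = (-z,1+h)/\sqrt{2(1+h)}$. With $\varphi = \arg z$,
\[
\lr{u,du} = \frac{i}{2}(1-h)\,d\varphi, \qquad d\lr{u,du} = \frac{i}{2}\,d\varphi\wedge dh.
\]
Now $d\varphi\wedge dh$ is the area form of the unit sphere. By \eqref{eq:c1}, the Chern number in these coordinates is $\frac{i}{2\pi}\cdot\frac{i}{2}\cdot4\pi = -1$. The orientation gives the factor $\sgn(\te_\star)$.
\end{proof}

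\subsection{Proof of Theorem \ref{thm:1}}
By (H1), (H2) and \eqref{eq:sym}, $\Ee$ is defined on all of $\Tt^2\times[-\delta,\delta]$ except at $(\pm\xi_\star,0)$. Remove a small solid ellipsoid around each of these two points. Lemma \ref{lem:charge} applies to both, with the same $\te_\star$. The Chern number of $\Ee$ on the boundary of the remaining manifold vanishes, so
\[
c_1(\Ee_{\delta,+}) - c_1(\Ee_{\delta,-}) = -2\sgn(\te_\star).
\]
Together with \eqref{eq:sym}, this proves Theorem \ref{thm:1}. \qed

\section{Proof of Theorem \ref{thm:2}}

\subsection{The edge problem}\label{sec:3.1}
Restriction to the strip $[0,1)v+\R v'$, which we cut into the cells $\Ll+mv'$, identifies each $L^2[\zeta]$ with $\HH \de \ell^2(\Z,L^2(\Ll))$. On $\HH$, set
\[
H(\zeta) \de \Pp_\delta[\zeta]-E_\flat(\zeta), \qquad H_\pm(\zeta) \de \Pp_{\delta,\pm}[\zeta]-E_\flat(\zeta).
\]
These families are $2\pi$-periodic and uniformly bounded below. Conjugating by $e^{i\zeta\lr{k,x}}$, as in \S\ref{sec:2.1}, shows that their resolvents are norm-continuous in $\zeta$.

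On any space $\ell^2(\Z,X)$, let $\chi_+$ and $\chi_-$ be the projectors onto the sites $m \geq 0$ and $m<0$. On $\HH$, they are the indicator functions of $\lr{k',x} \geq 0$ and $\lr{k',x} < 0$. Given a norm-continuous $2\pi$-periodic family $F(\tau) : X \to Y$ of operators between Hilbert spaces, we define $\Op(F) : \ell^2(\Z,X) \to \ell^2(\Z,Y)$ as multiplication of the Fourier series $\sum_m e^{-im\tau}u_m$ by $F(\tau)$. The map $\Op$ respects products and adjoints, and $\|\Op(F)\| = \sup_\tau\|F(\tau)\|$.

For $u \in L^2[\zeta]$, this Fourier series is the Floquet transform $\sum_m e^{-im\tau}u(\cdot+mv')$, which lies in $L^2_{\zeta k+\tau k'}$. It decomposes $\Pp_{\delta,\pm}[\zeta]$ into the operators $\Pp_{\delta,\pm}$ on these spaces. By (H3), \eqref{eq:sym} and compactness of $\Tt^2$, there is $\epsi > 0$ such that $[-\epsi,\epsi]$ misses the spectra of all the $H_\pm(\zeta)$. Moreover,
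\[
\Pi_\pm(\zeta) \de \one_{(-\infty,0)}\big(H_\pm(\zeta)\big)
\]
is $\Op$ of the family of projectors onto the fibers $\Ee_{\delta,\pm}(\zeta k+\tau k')$.

\begin{lem}\label{lem:compact}
The spectrum of $H(\zeta)$ in $(-\epsi,\epsi)$ is discrete. For $|a|<\epsi$,
\[
p(\zeta,a) \de \one_{(-\infty,a)}\big(H(\zeta)\big) \equiv \chi_+\Pi_+(\zeta) + \chi_-\Pi_-(\zeta).
\]
\end{lem}

\begin{proof}
1. We fix $\zeta$ and omit it. Let $\rho_\pm$ be a smooth function of $\lr{k',x}$, equal to $\chi_\pm$ when $|\lr{k',x}| \geq 1$. For $z \notin \R$,
\[
(H-z)^{-1}\rho_\pm - \rho_\pm(H_\pm-z)^{-1} = (H-z)^{-1}\big(\rho_\pm H_\pm - H\rho_\pm\big)(H_\pm-z)^{-1}.
\]
The middle factor on the right is a first order differential operator whose coefficients have compact support in $\R^2/\Z v$. By Rellich's theorem, the right-hand side is compact. For the same reason, replacing $\rho_\pm$ by $\chi_\pm$ changes the left-hand side by a compact operator.

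2. The continuous functions $f$ on $\R$, vanishing at infinity, such that $f(H)\chi_\pm \equiv \chi_\pm f(H_\pm)$ form a closed algebra. By Step 1, it contains $(\cdot-z)^{-1}$ for all $z \notin \R$. By the Stone--Weierstrass theorem, it contains every continuous $f$ vanishing at infinity. Summing over both signs gives
\begin{equation}\label{eq:calculus}
f(H) \equiv \chi_+f(H_+) + \chi_-f(H_-).
\end{equation}

3. If $f$ is supported in $(-\epsi,\epsi)$, then $f(H_\pm) = 0$ and $f(H)$ is compact. This proves discreteness. Consequently, some interval $(a',a)$ misses the spectra of $H$ and $H_\pm$. As these operators are bounded below, $\one_{(-\infty,a)}$ agrees on their spectra with a compactly supported continuous function $f$. We apply \eqref{eq:calculus} to it.
\end{proof}

We can now recall the definition of the spectral flow \cite{BLP}. Choose $0 = \zeta_0 < \dots < \zeta_J = 2\pi$ and $a_j \in (0,\epsi)$ such that $a_j$ and $-a_j$ are outside the spectrum of $H(\zeta)$ for $\zeta \in [\zeta_{j-1},\zeta_j]$. This is possible by discreteness and continuity. Then
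\begin{equation}\label{eq:sf}
\NN = \sum_{j=1}^J \Big( \rk\one_{[0,a_j)}\big(H(\zeta_{j-1})\big) - \rk\one_{[0,a_j)}\big(H(\zeta_j)\big) \Big).
\end{equation}

\subsection{Wannier coefficients}
We need two classical facts on Toeplitz operators. Below, $w(G)$ is the winding number of $\det G$, for a continuous loop $G$ in $U(n)$.

\begin{lem}\label{lem:toeplitz}
\begin{itemize}
\item[(a)] If each $F(\tau)$ is compact, then $\chi_\pm\Op(F) \equiv \Op(F)\chi_\pm$.
\item[(b)] If $G_\pm$ are continuous loops in $U(n)$, then $T \de \sum_\pm\chi_\pm\Op(G_\pm)\chi_\pm$ is Fredholm on $\ell^2(\Z,\C^n)$, with index $w(G_+)-w(G_-)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Fej\'er's theorem, it suffices to take $F(\tau) = e^{iq\tau}K$ with $q \in \Z$ and $K$ compact. Then $(\Op(F)u)_m = Ku_{m+q}$. The commutator with $\chi_\pm$ vanishes outside $|q|$ sites, where it is given by $K$ up to sign. So it is compact.

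(b) By (a), $T^*T \equiv TT^* \equiv \Id$. Hence $T$ is Fredholm, and its index depends only on the homotopy classes of $G_\pm$. A loop $G$ in $U(n)$ is homotopic to $\operatorname{diag}(e^{iq\tau},1,\dots,1)$ with $q = w(G)$. It remains to note that the shift $(u_m) \mapsto (u_{m+q})$ has index $q$ when compressed to $m \geq 0$, and index $-q$ when compressed to $m<0$.
\end{proof}

Complex vector bundles over the cylinder $[0,2\pi]\times\R/(2\pi\Z)$ are trivial. So there are isometries $\psi_\pm(\zeta,\tau) : \C^n \to L^2(\Ll)$ with range $\Ee_{\delta,\pm}(\zeta k+\tau k')$, smooth in $\zeta \in [0,2\pi]$ and $\tau \in \R/(2\pi\Z)$. The fibers at $\zeta=0$ and $\zeta=2\pi$ are the same, hence
\begin{equation}\label{eq:clutch}
\psi_\pm(0,\tau) = \psi_\pm(2\pi,\tau)G_\pm(\tau), \qquad G_\pm(\tau) \in U(n).
\end{equation}
The coordinates $(\zeta,\tau)$ are positively oriented. From \eqref{eq:c1}, Stokes' theorem and \eqref{eq:clutch},
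\begin{equation}\label{eq:winding}
\begin{aligned}
c_1(\Ee_{\delta,\pm}) &= \frac{i}{2\pi}\int_0^{2\pi}\Big[\Tr\big(\psi_\pm^*\partial_\tau\psi_\pm\big)\Big]_{\zeta=0}^{\zeta=2\pi}\,d\tau \\
&= \frac{1}{2\pi i}\int_0^{2\pi}\Tr\big(G_\pm^{-1}\partial_\tau G_\pm\big)\,d\tau = w(G_\pm).
\end{aligned}
\end{equation}

Define norm-continuous families of operators from $\HH$ to $\ell^2(\Z,\C^n)$ by
\[
U_\pm(\zeta) \de \Op\big(\psi_\pm(\zeta,\cdot)^*\big), \qquad S(\zeta) \de \chi_+U_+(\zeta) + \chi_-U_-(\zeta).
\]
The operator $U_\pm(\zeta)$ lists the coefficients of a state along the Wannier functions of $\Pp_{\delta,\pm}[\zeta]$. It satisfies $U_\pm U_\pm^* = \Id$ and $U_\pm^*U_\pm = \Pi_\pm$.

\subsection{The counting function}
The next lemma shows that the index of $S(\zeta)$ on $\Ran p(\zeta,a)$ behaves like a number of eigenvalues below $a$.

\begin{lem}\label{lem:count}
For $\zeta \in [0,2\pi]$ and $|a|<\epsi$, the restriction $S(\zeta) : \Ran p(\zeta,a) \to \ell^2(\Z,\C^n)$ is Fredholm. Its index $N(\zeta,a)$ has the following properties.
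\begin{itemize}
\item[(a)] If $a<b<\epsi$, then $N(\zeta,b)-N(\zeta,a) = \rk\one_{[a,b)}\big(H(\zeta)\big)$.
\item[(b)] $N(\cdot,a)$ is constant on any interval where $a$ is outside the spectrum of $H(\zeta)$.
\end{itemize}
\end{lem}

\begin{proof}
1. By Lemma \ref{lem:toeplitz}(a), the cutoffs $\chi_\pm$ commute with $U_+$, $U_-$ and their adjoints modulo compact operators. Using $\chi_+\chi_- = 0$ and Lemma \ref{lem:compact}, we get
\[
SS^* \equiv \chi_++\chi_- = \Id, \qquad S^*S \equiv \chi_+\Pi_++\chi_-\Pi_- \equiv p.
\]
Thus $SpS^* \equiv \Id$ and $pS^*Sp \equiv p$. In other words, $pS^*$ inverts $S|_{\Ran p}$ modulo compact operators, so $S|_{\Ran p}$ is Fredholm.

2. Adding $d$ dimensions to the domain of a Fredholm operator raises its index by $d$. This gives (a).

3. On an interval as in (b), $p(\zeta,a)$ is a contour integral of the resolvent, so it is norm-continuous in $\zeta$. Fix $\zeta'$ in the interval. For $\zeta$ near $\zeta'$, we have $\|p(\zeta,a)-p(\zeta',a)\|<1$, so $p(\zeta,a)$ maps $\Ran p(\zeta',a)$ isomorphically onto $\Ran p(\zeta,a)$. Therefore $N(\zeta,a)$ is the index of the norm-continuous family $S(\zeta)p(\zeta,a)$ on the fixed space $\Ran p(\zeta',a)$. It is locally constant, which gives (b).
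\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
By Lemma \ref{lem:count}(a), the $j$-th term in \eqref{eq:sf} is
\[
N(\zeta_{j-1},a_j) - N(\zeta_{j-1},0) - N(\zeta_j,a_j) + N(\zeta_j,0).
\]
The two terms involving $a_j$ cancel by Lemma \ref{lem:count}(b). The sum then telescopes:
\[
\NN = N(2\pi,0) - N(0,0).
\]

By \eqref{eq:clutch}, $U_\pm(2\pi) = \Op(G_\pm)U_\pm(0)$. With $T$ as in Lemma \ref{lem:toeplitz}, it follows that
\[
S(2\pi) = \sum_\pm\chi_\pm\Op(G_\pm)U_\pm(0) \equiv \sum_\pm\chi_\pm\Op(G_\pm)\chi_\pm U_\pm(0) = TS(0).
\]
We restrict both sides to $\Ran p(2\pi,0) = \Ran p(0,0)$ and take indices. This gives $N(2\pi,0) = \ind T + N(0,0)$. By Lemma \ref{lem:toeplitz}(b) and \eqref{eq:winding},
\[
\NN = \ind T = w(G_+)-w(G_-) = c_1(\Ee_{\delta,+})-c_1(\Ee_{\delta,-}).
\]
By Theorem \ref{thm:1}, this equals $-2\sgn(\te_\star)$. \qed

\begin{rmk}
The proof of the equality $\NN = c_1(\Ee_{\delta,+})-c_1(\Ee_{\delta,-})$ uses no Dirac point, and $\kappa_\delta$ enters only through its values far from the edge. This is why neither the direction of the edge nor the no-fold condition of \cite{FLW} plays a role.
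\end{rmk}

\end{document}
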